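\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}{Assumption}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Muttalib--Borodin Plane Partitions with a Ceiling and Arbitrary Diagonal Weights: Large Deviations and Limit Shape}
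\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random plane partitions in which every diagonal carries its own weight and the height is bounded by a ceiling, possibly infinite. We prove a large deviation principle for the whole surface, and we compute the free energy and the limit shape for an arbitrary macroscopic profile of weights. Both are expressed through one point of the upper half-plane, fixed by two real equations. Weights in two geometric progressions and an infinite ceiling give the Muttalib--Borodin process studied by Husson, Mazzuca and Occelli. A finite ceiling gives the explicit lower tail rate function of its peak, and more generally that of geometric last passage percolation with inhomogeneous row and column parameters. The proofs read the Desnanot--Jacobi identity as a discrete elliptic equation and use the maximum principle.
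\end{abstract}

\section{Introduction}

Husson, Mazzuca and Occelli \cite{HMO} studied plane partitions of unbounded height whose cubes have one weight to the left of the main diagonal and another to the right. Each diagonal is then a discrete Muttalib--Borodin ensemble. They proved a large deviation principle (LDP) for a single diagonal and computed its minimizer by Riemann--Hilbert analysis. They also expressed the lower tail of the peak as the minimum of their rate function under a second constraint, but did not evaluate that minimum. We extend these results as follows.
\begin{itemize}
\item \emph{Large deviations.} The LDP holds for all diagonals jointly, for general diagonal weights, with or without a ceiling.
\item \emph{Free energy and peak.} We evaluate the normalizing constant for every height of the ceiling. This gives the lower tail rate function of the peak.
\item \emph{Limit shape and arctic curve.} We find the minimizer under a ceiling for general weights. The shape without a ceiling is a limit of these.
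\end{itemize}

\paragraph{Plane partitions.} Fix $M,N\ge1$, put $L=M+N$, and take $z_1,\dots,z_L>0$ and $C\in\mathbb N\cup\{\infty\}$. A plane partition is an array $\Lambda=(\Lambda_{ij})_{i\le M,\,j\le N}$ of non-negative integers, weakly decreasing in each index. Its peak is $\Lambda_{11}$. With $|\Lambda|_l=\sum_{j-i=l-M}\Lambda_{ij}$, define
\begin{equation}\label{eq:model}
W(\Lambda)=\prod_{l=1}^{L-1}\Big(\frac{z_l}{z_{l+1}}\Big)^{|\Lambda|_l},\qquad Z_C=\sum_{\Lambda_{11}\le C}W(\Lambda),\qquad \P_C(\Lambda)=\frac{W(\Lambda)}{Z_C}\mathbf 1_{\Lambda_{11}\le C}.
\end{equation}
Every assignment of positive weights to the diagonals has this form. The Muttalib--Borodin process of \cite{BO,HMO} is the case $C=\infty$ and
\begin{equation}\label{eq:MB}
z_l=a^{1/2}q^{\eta(M-l+1/2)}\quad(l\le M),\qquad z_l=a^{-1/2}q^{\theta(M-l+1/2)}\quad(l>M).
\end{equation}

\paragraph{Connection to last passage percolation.} Put $\sx_i=z_i$ for $i\le M$ and $\sy_j=1/z_{M+j}$ for $j\le N$, and suppose that all $\sx_i\sy_j<1$. Then $Z_\infty=\prod_{i,j}(1-\sx_i\sy_j)^{-1}$, and under $\P_\infty$ the main diagonal has law $s_\lambda(\sx)s_\lambda(\sy)/Z_\infty$, where $s_\lambda$ is the Schur polynomial \cite{OR}. This is also the law of the RSK shape of a matrix of independent geometric variables with parameters $\sx_i\sy_j$ \cite[Ch.~7]{Sta}. In particular $\Lambda_{11}$ is distributed as the last passage time of that matrix.

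\paragraph{Connection to particle systems.} Set $\Lambda_{ij}=0$ for $j>N$. On level $l\in\{0,\dots,L\}$ put particles at the points $\Lambda_{i,i+l-M}+M-i$, for $(M-l)^+<i\le M$. Let $H(l,x)$ count those lying strictly below $x\in\mathbb Z_{\ge0}$. By interlacing, $H$ increases by $0$ or $1$ along each of the steps $(1,0)$, $(0,1)$, $(1,1)$. Interpolate $H$ linearly on the triangles formed by these steps and put $H_L(t,x)=H(Lt,Lx)/L$. Then $H_L$ belongs to the space $\mathcal K$ of Lipschitz functions on $[0,1]\times[0,\infty)$ that vanish at the origin and have gradient in
\[
\triangle=\{(p_1,p_2):\ p_1\ge0,\ p_2\ge0,\ p_3:=1-p_1-p_2\ge0\}.
\]
This space is compact for locally uniform convergence.

\subsection{Main results and techniques}

We let $L\to\infty$. The second assumption below is needed only for statements about $\P_\infty$.

\begin{assump}\label{A1}
$M/L\to m\in(0,1)$, and $n=1-m$. Either $C/L\to c\in(0,\infty)$, or $C=c=\infty$. The functions $v_L(s)=\log z_{\lceil sL\rceil}$ are uniformly bounded and converge in $L^1(0,1)$ to a function $v$. We write $z(s)=e^{v(s)}$.
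\end{assump}

\begin{assump}\label{A2}
All $\sx_i\sy_j<1$, and $L^{-2}\log Z_\infty\to\cF(\infty):=-\int_0^m\int_m^1\log\big(1-z(s)/z(s')\big)\,ds'\,ds<\infty$.
\end{assump}

Let $\cH_\infty$ be the set of $h\in\mathcal K$ with $h(0,x)=h(t,0)=0$ and $h(1,x)=\min(x,m)$. For $c<\infty$ put
\[
\pi_ch=\max\{h,\min(t,m,x-c)\},\qquad \cH_c=\pi_c\cH_\infty .
\]
The sets $\cH_c$ are convex and increase with $c$. A function in $\cH_c$ equals $h^0=\min(t,m,x)$ outside the hexagon $\mathsf X_c=\{0<t<1,\ (t-n)^+<x<c+\min(t,m)\}$. For such a function define
\[
\cE(h)=\iint\big[\mathsf S(\nabla h)+v(t)\,\partial_t(h^0-h)\big]\,dt\,dx,\qquad \mathsf S(p)=-\frac1\pi\sum_{i=1}^3\int_0^{\pi p_i}\log(2\sin u)\,du,
\]
and put $\cF(c)=\max_{\cH_c}\cE$.

\begin{theorem}[Large deviations]\label{thm:LDP}
Let Assumption \ref{A1} hold, and also Assumption \ref{A2} if $c=\infty$. In the latter case $\cE(h):=\lim_{c'\to\infty}\cE(\pi_{c'}h)$ exists in $[-\infty,\infty)$ for every $h\in\cH_\infty$, and $\cF(c')\to\cF(\infty)$.

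Under $\P_C$, the function $H_L$ satisfies an LDP in $\mathcal K$ with speed $L^2$. The good rate function $I_c$ equals $\cF(c)-\cE$ on $\cH_c$ and $+\infty$ elsewhere. It has a unique zero $h_c$, and $L^{-2}\log Z_C\to\cF(c)$.
\end{theorem}

The explicit formulas depend on a point $\rho=re^{i\phi}$ of the upper half-plane $\mathbb H$, defined by
\begin{equation}\label{eq:rho}
\int_0^1\frac{z(s)}{|z(s)-\rho|}\,ds=n+c,\qquad \int_0^1\frac{|\rho|}{|z(s)-\rho|}\,ds=m+c .
\end{equation}

\begin{lem}\label{lem:rho}
There is $c_*=c_*(n)\in(0,\infty]$ such that \eqref{eq:rho} has a solution in $\mathbb H$ exactly when $0<c<c_*$. The solution is unique, and its argument $\phi(c)$ decreases from $\pi$ to $0$ as $c$ runs through $(0,c_*)$. If $v$ is Lipschitz, then $c_*=\infty$.
\end{lem}

\begin{theorem}[Free energy and peak]\label{thm:free}
Let Assumption \ref{A1} hold with $c<\infty$, and define
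\begin{equation}\label{eq:g}
g(c,n)=\sup_{0\le\phi<\pi}\ \inf_{r>0}\Big\{c\log\cos^2\frac\phi2+n\log r+\int_0^1\log\frac{z(s)+r+|z(s)-re^{i\phi}|}{2r}\,ds\Big\}.
\end{equation}
\begin{enumerate}
\item[(i)] For the rectangular partition $(C^N)$,
\[
\lim_{L\to\infty}\frac1{L^2}\log s_{(C^N)}(z_1,\dots,z_L)=f(c,n):=\int_0^cg(c',n)\,dc',\qquad \cF(c)=f(c,n)-c\int_m^1v(s)\,ds .
\]
If $c<c_*$, the extremum in \eqref{eq:g} is attained at $\rho$, and $Z_{C+1}Z_{C-1}/Z_C^2\to\cos^2(\phi(c)/2)$.
\item[(ii)] Under Assumption \ref{A2},
\begin{equation}\label{eq:peak}
\lim_{L\to\infty}\frac1{L^2}\log\P_\infty(\Lambda_{11}\le cL)=\int_c^{c_*}(c'-c)\log\cos^2\frac{\phi(c')}2\,dc'
\end{equation}
for $c<c_*$, and the limit is $0$ for $c\ge c_*$. Moreover $h_\infty=\lim_{c\uparrow c_*}h_c$, and $h_c=h_\infty$ for $c\ge c_*$.
\end{enumerate}
\end{theorem}

To describe $h_c$ for $c<c_*$, put
\[
\omega_\pm(z)=z-\Re\rho\pm|z-\rho|,\qquad w(\omega)=\Re\rho+\frac12\Big(\omega-\frac{(\Im\rho)^2}{\omega}\Big).
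\]
For $0<t<1$ let $\omega_t(s)$ equal $\omega_+(z(s))$ if $s<t$ and $\omega_-(z(s))$ if $s>t$. Define
\begin{equation}\label{eq:X}
X_t(\omega)=t-n+\int_0^1\frac{z(s)}{|z(s)-\rho|}\;\frac{\omega}{\omega-\omega_t(s)}\,ds .
\end{equation}

\begin{theorem}[Explicit limit shape]\label{thm:shape}
Let Assumption \ref{A1} hold, with $0<c<c_*$, and let $0<t<1$.
\begin{enumerate}
\item[(i)] For every real $k\ne0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{kx}\,\partial_xh_c(t,x)\,dx+\int_{c+m}^{c+\max(t,m)}e^{kx}\,dx=\frac1{2\pi ik}\oint_\Gamma e^{kX_t(\omega)}\,\frac{dw(\omega)}{w(\omega)} .
\end{equation}
Here $\Gamma$ is a thin positive loop around the segment $[\omega_+(\operatorname{ess\,inf}z),\omega_+(\operatorname{ess\,sup}z)]$.
\item[(ii)] Suppose that $v$ is piecewise Lipschitz, with finitely many pieces. For $u>0$ let $\gamma_t(u)=ue^{i\vartheta(u)}$, where
\[
\vartheta(u)=\sup\{\vartheta\in(0,\pi):\Im X_t(ue^{i\vartheta})<0\},\qquad\sup\emptyset=0 .
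\]
Then $X_t\circ\gamma_t$ is an increasing bijection from $(0,\infty)$ onto $(t-n,t+c)$. For almost every $x$ with $(t,x)\in\mathsf X_c$, the particle density is
\begin{equation}\label{eq:density}
\partial_xh_c(t,x)=\frac1\pi\arg w(\gamma_t(u))\in[0,1],\qquad\text{where } X_t(\gamma_t(u))=x .
\end{equation}
The equation $X_t(\omega)=x$ has at most one root in $\mathbb H$. If there is one, it is $\gamma_t(u)$ and the density lies in $(0,1)$. Otherwise the density is $0$ or $1$. Inside $\mathsf X_c$, the arctic points separating the two cases are values of $X_t$ at real critical points.
\end{enumerate}
\end{theorem}

For the Muttalib--Borodin weights the integrals in \eqref{eq:rho} and \eqref{eq:X} are elementary.

\begin{cor}[Muttalib--Borodin weights]\label{cor:MB}
Take \eqref{eq:MB} with $\eta,\theta,\beta>0$, $q=e^{-\beta/L}$, $a\le1$, $a\to a_0>0$ and $M/L\to m\in(0,1)$. Assumptions \ref{A1} and \ref{A2} hold, with $z(s)=a_0^{1/2}e^{\beta\eta(s-m)}$ for $s<m$ and $z(s)=a_0^{-1/2}e^{\beta\theta(s-m)}$ for $s>m$. If $a_0=1$, then $c_*=\infty$. Write
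\[
\langle\varphi\rangle=\frac{\varphi(z(m-))-\varphi(z(0))}{\beta\eta}+\frac{\varphi(z(1))-\varphi(z(m+))}{\beta\theta}.
\]
Then \eqref{eq:rho} reads
\[
\langle\log\omega_+\rangle=n+c,\qquad\Big\langle\log\frac{\omega_+-\omega_+(0)}{\omega_+-\omega_-(0)}\Big\rangle=m+c .
\]
With $\ell_\pm(s)=\log\big(1-\omega/\omega_\pm(z(s))\big)$, we have
\[
X_t(\omega)=t-n+\begin{cases}
\dfrac{\ell_+(0)-\ell_+(t)+\ell_-(m-)-\ell_-(t)}{\beta\eta}+\dfrac{\ell_-(1)-\ell_-(m+)}{\beta\theta},&t<m,\\[8pt]
\dfrac{\ell_+(0)-\ell_+(m-)}{\beta\eta}+\dfrac{\ell_+(m+)-\ell_+(t)+\ell_-(1)-\ell_-(t)}{\beta\theta},&t>m.
\end{cases}
\]
\end{cor}

\begin{remark}
The scaling of \cite{HMO} is $a_0=1$, with $N$ in place of $L$ as the unit of length. For $\beta>0$, their LDP is the contraction of Theorem \ref{thm:LDP} to one level, and their equilibrium measures are the slices of $h_\infty$ in exponential coordinates. Formula \eqref{eq:peak} evaluates the constrained minimum that they call $F_c$, and \eqref{eq:density} gives the shape under that constraint. We do not treat their degenerate scaling $\beta=0$. Nor do we give a formula for $h_c$ when $c\ge c_*$ and Assumption \ref{A2} fails, a case that does not occur for Lipschitz $v$.
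\end{remark}

\begin{remark}
Schur polynomials are symmetric, so \eqref{eq:peak} only uses the limiting empirical distributions of the $\sx_i$ and the $\sy_j$. For example, it holds almost surely for i.i.d.\ parameters taking values in a compact subset of $(0,1)$.
\end{remark}

\begin{remark}
For $v\equiv0$, \eqref{eq:rho} gives $\cos^2\frac\phi2=\frac{c(1+c)}{(m+c)(n+c)}$, in agreement with MacMahon's formula. If also $m=n=c=\frac12$, then \eqref{eq:density} gives density $\frac13$ at the centre of the hexagon.
\end{remark}

\paragraph{Earlier work on shapes and tails.} The limit shape in a box is known for uniform weights \cite{CLP} and for $q^{\mathrm{Volume}}$ and $q$-Racah weights \cite{KO,BGR,BD}. Certain periodic weights are treated in \cite{CDKL,HK}. Without a ceiling the model is a Schur process \cite{OR,BO}. For Schur polynomials of general shape, the asymptotics at speed $L^2$ are known in variational form; see \cite{BGH}.

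For homogeneous geometric last passage percolation, the lower tail at speed $L^2$ goes back to Johansson \cite{Joh}, and precise expansions are in \cite{BCMS}. Byun, Jung and Simm \cite{BJS} recently obtained the law of large numbers and the fluctuations when $\eta=\theta$. For exponential weights with general row and column parameters, Emrah and Janjigian \cite{EJ} computed the upper tail and predicted speed $L^2$ for the lower tail. We know of no earlier explicit lower tail, or boxed limit shape, for a general profile $v$, or even for \eqref{eq:MB} with $\eta\neq\theta$.

\paragraph{Techniques.} For finite $c$, the LDP follows directly from the variational principle of Cohn, Kenyon and Propp \cite{CKP}, and uniqueness is in the spirit of \cite{CKP,DS}. The main work is in Theorems \ref{thm:free} and \ref{thm:shape}. For general weights a diagonal is no longer a gas with an explicit two-body interaction, so the method of \cite{HMO} is not available.

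Instead we let the dimensions of the box vary. Rectangular Schur polynomials satisfy a bilinear identity of Kirillov \cite{Kir}. Its logarithmic form is a monotone scheme, in the sense of Barles and Souganidis \cite{BS}, for the elliptic equation $e^{f_{cc}}+e^{f_{nn}}=1$. Linearizing the identity gives an elliptic equation for the Laplace transform of the particle density, whose solution is identified by unique continuation from $c=0$.

Equations of this kind are known as dispersionless Hirota equations \cite{Zab}. Bilinear identities were used to compute a free energy in \cite{KZ}, and were linearized to find arctic curves in \cite{DFS}. The curve $\gamma_t$ is modelled on Biane's description of free convolutions \cite{Bia}.

\medskip
Section \ref{sec:ldp} proves Theorem \ref{thm:LDP}. Section \ref{sec:free} proves Lemma \ref{lem:rho} and Theorem \ref{thm:free}. Section \ref{sec:shape} proves Theorem \ref{thm:shape} and Corollary \ref{cor:MB}.

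\section{Large deviation principle of the surface}\label{sec:ldp}

We write $W(\mathcal A)$ for the total weight of a set $\mathcal A$ of plane partitions, and $\mathsf e(p)=-p\log p-(1-p)\log(1-p)$. For $K\le J\le L$, the number $s_{(C^K)}(1^J)$ counts plane partitions in a $K\times(J-K)\times C$ box. Choosing the horizontal layers, or the rows, independently gives
\begin{equation}\label{eq:count}
s_{(C^K)}(1^J)\le\binom JK^{C},\qquad s_{(C^K)}(1^J)\le\binom{C+L}L^{L}\le\big(e(1+C/L)\big)^{L^2}.
\end{equation}

\subsection{Finite ceiling}

We use the variational principle for lozenge tilings (\cite{CKP}; see also \cite[Lectures 5--8]{Gor}) in the following form. For $c<\infty$ and $h\in\cH_c$, the upper and lower limits of
\[
L^{-2}\log\#\{\Lambda:\ \Lambda_{11}\le C,\ \|H_L-h\|_\infty<\delta\}
\]
both tend to $\iint\mathsf S(\nabla h)$ as $\delta\to0$. The function $\mathsf S$ is continuous and concave on $\triangle$, strictly concave in its interior, and zero on its boundary.

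Let $H^0$ be the height function of the zero partition, so that $|\Lambda|_l=\sum_x(H^0-H)(l,x)$. Summation by parts gives
\[
L^{-2}\log W(\Lambda)=\iint v_L(t)\,\partial_t(H^0_L-H_L)\,dt\,dx .
\]
If $H_L\to h$, then $\partial_tH_L\to\partial_th$ weak-$*$, so this tends to $\iint v\,\partial_t(h^0-h)$. Hence the total weight of a small neighbourhood of $h\in\cH_c$ has exponential order $\cE(h)$. A point outside $\cH_c$ has a neighbourhood that is eventually not visited. On a compact space these local estimates give $L^{-2}\log Z_C\to\cF(c)$ and the LDP \cite[Theorem 4.1.11]{DZ}.

\subsection{Infinite ceiling}

\begin{lem}\label{lem:tail}
Let Assumptions \ref{A1} and \ref{A2} hold, let $0<\kappa<\min(m,n)$, and put $K=\lfloor\kappa L\rfloor$. There are $\delta(\kappa)>0$ and $\eps(\kappa)$, with $\eps(\kappa)\to0$ as $\kappa\to0$, such that for every finite $c>0$ and $C=\lfloor cL\rfloor$,
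\begin{align*}
\limsup L^{-2}\log\P_\infty(\Lambda_{KK}\ge C)&\le-c\,\delta(\kappa)+2+2\log(1+c),\\
\limsup L^{-2}\log W(\{\Lambda_{KK}=0\})&\le\eps(\kappa).
\end{align*}
\end{lem}

\begin{proof}
If $\lambda_K\ge C$, then $\lambda=\nu+(C^K)$ for a partition $\nu$, and $s_\lambda\le s_\nu s_{(C^K)}$ by the Littlewood--Richardson rule. Hence $\P_\infty(\Lambda_{KK}\ge C)\le s_{(C^K)}(\sx)s_{(C^K)}(\sy)$. Every monomial in this product is at most $P^C$, where $P$ is the product of the $K$ largest $\sx_i$ and the $K$ largest $\sy_j$. Assumption \ref{A2} forces $v(s)<v(s')$ for almost all $s<m<s'$, so $L^{-1}\log P$ has a negative limit $-\delta(\kappa)$. Now apply \eqref{eq:count}.

A matrix whose RSK shape has fewer than $K$ rows has fewer than $K$ non-zero entries on each antidiagonal, and so at most $\kappa L^2$ in all. Therefore
\[
W(\{\Lambda_{KK}=0\})\le e^{L^2\mathsf e(\kappa)}\max_{|S|\le\kappa L^2}\prod_{(i,j)\in S}(1-\sx_i\sy_j)^{-1}.
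\]
View $-\log(1-\sx_i\sy_j)\geq0$ as a step function of $(i/L,j/L)$. These functions converge in measure and their integrals converge, so they are uniformly integrable. The second bound follows.
\end{proof}

We have $\Lambda=(\Lambda\wedge C)+(\Lambda-C)^+$. Both terms are plane partitions, and $W$ is multiplicative. Thus, for any set $\mathcal A$ of plane partitions with peak at most $C$,
\begin{equation}\label{eq:split}
\P_\infty(\Lambda\wedge C\in\mathcal A)\le\P_\infty(\Lambda_{KK}\ge C)+W(\{\Lambda_{KK}=0\})\,W(\mathcal A)/Z_\infty .
\end{equation}
Taking for $\mathcal A$ the set of all such partitions gives $\cF(\infty)-\eps(\kappa)\le\cF(c)\le\cF(\infty)$ for large $c$. So $\cF(c)\to\cF(\infty)$.

Let $J^-(h)\le J^+(h)$ be the limits, as $\delta\to0$, of the lower and upper limits of $-L^{-2}\log\P_\infty(H_L\in B(h,\delta))$. Both are lower semicontinuous, and both are infinite outside $\cH_\infty$. Let $h\in\cH_\infty$. The case of a finite ceiling gives $J^+(\pi_ch)\le\cF(\infty)-\cE(\pi_ch)$. Since $\pi_ch\to h$,
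\[
J^+(h)\le\liminf_{c\to\infty}\big[\cF(\infty)-\cE(\pi_ch)\big].
\]
The rescaled height function of $\Lambda\wedge C$ is $\pi_cH_L+o(1)$, and $\pi_c$ is continuous. So \eqref{eq:split} gives
\[
J^-(h)\ge\min\big\{c\,\delta(\kappa)-2-2\log(1+c),\ \cF(\infty)-\cE(\pi_ch)-\eps(\kappa)\big\}.
\]
Let $c\to\infty$ and then $\kappa\to0$. This shows $J^-(h)\ge\limsup_c[\cF(\infty)-\cE(\pi_ch)]$. Hence the limit defining $\cE(h)$ exists and $J^\pm=I_\infty$, which proves the LDP.

\subsection{Uniqueness of the minimizer}

Let $c\le\infty$, and suppose that $h^1\ne h^2$ are zeros of $I_c$. Their gradients differ on a set $B\subset\mathsf X_{c_0}$ of positive measure, for some finite $c_0\le c$.

There is $h^\circ\in\cH_{c_0}$ whose gradient is interior to $\triangle$ almost everywhere on $\mathsf X_{c_0}$. To construct it, consider the limiting height functions of the rectangular piles of cubes with rational sides that fit in the $m\times n\times c_0$ box. Each point of $\mathsf X_{c_0}$ is the projection of an interior point of the box. So, for each of the three orientations, it lies inside the projection of a face of one of these piles with that orientation. On that face the gradient is the corresponding vertex of $\triangle$. A convex combination of all these functions with positive coefficients is the required $h^\circ$.

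For $0<\eps<1$, define on $B$
\[
G_\eps=\mathsf S\Big((1-\eps)\frac{\nabla h^1+\nabla h^2}2+\eps\nabla h^\circ\Big)-(1-\eps)\frac{\mathsf S(\nabla h^1)+\mathsf S(\nabla h^2)}2-\eps\,\mathsf S(\nabla h^\circ)\ \ge0 .
\]
Apply the bound $\cE\le\cF(c)$ to $(1-\eps)(\pi_{c'}h^1+\pi_{c'}h^2)/2+\eps h^\circ$, and use concavity of $\mathsf S$ outside $B$. Take $c'=c$ if $c$ is finite, and let $c'\to\infty$ otherwise. The result is
\[
\int_B G_\eps/\eps\le\cF(c)-\cE(h^\circ)<\infty .
\]
However, $G_\eps/\eps\to\infty$ almost everywhere on $B$ as $\eps\to0$. If the two gradients are not on a common edge of $\triangle$, this follows from strict concavity. If they are, their midpoint is interior to that edge, where the inward derivative of $\mathsf S$ is $+\infty$. This contradicts Fatou's lemma and completes the proof of Theorem \ref{thm:LDP}. \qed

\section{The free energy and the peak}\label{sec:free}

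From now on we keep $z_1,\dots,z_L$ fixed and let $C$ and $N$ vary, with $M=L-N$. Accordingly $c$ and $n$ are variables, and $m=1-n$.

\subsection{The point $\rho$ and the limiting equation}

Put
\[
b=\log r,\quad\sigma=\sin^2\frac\phi2,\quad\alpha=1-\sigma,\quad y=\frac{v(s)-b}2,\quad D=\sqrt{\sinh^2y+\sigma}.
\]
Then $|z-\rho|=2\sqrt{zr}\,D$, and \eqref{eq:rho} is equivalent to
\begin{equation}\label{eq:UV}
U:=\int_0^1\frac{\cosh y}D\,ds=1+2c,\qquad V:=\int_0^1\frac{\sinh y}D\,ds=2n-1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:rho}]
Regard \eqref{eq:UV} as an analytic map $(b,\sigma)\mapsto(c,n)$ on $\R\times(0,\infty)$. With $A=\int D^{-3}\cosh y\,ds$ and $B=\int D^{-3}\sinh y\,ds$, differentiation gives
\[
4\,dc=\alpha B\,db-A\,d\sigma,\qquad4\,dn=-\sigma A\,db-B\,d\sigma .
\]
Since $|B|<A$, the number $J=\alpha B^2+\sigma A^2$ is positive. The local inverse satisfies
\begin{equation}\label{eq:jac}
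b_c=\frac{4B}J,\qquad b_n=-\frac{4A}J,\qquad\sigma_c=\sigma b_n,\qquad\sigma_n=-\alpha b_c .
\end{equation}
For fixed $\sigma$, the function $V$ decreases strictly in $b$ from $1$ to $-1$. So $n$ and $\sigma$ determine $b$, and hence a value $c=c(\sigma)$. By \eqref{eq:jac}, $c(\sigma)$ is strictly decreasing. Also $c(1)=0$, because $D=\cosh y$ when $\sigma=1$. The first assertions follow, with $c_*=c(0+)$.

Let $v$ be Lipschitz, and let $\sigma\to0$ along a sequence on which $b\to b_*\in[-\infty,\infty]$. If $b_*$ were outside the range of $v$, then $V\to\pm1$, which is impossible. So $\int|v-b_*|^{-1}ds=\infty$, and Fatou's lemma gives $U\to\infty$.
\end{proof}

The proof shows that $(b,\sigma)\mapsto(c,n)$ is an analytic diffeomorphism onto its image. Thus
\[
\Omega=\{(c,n):0<n<1,\ 0<c<c_*(n)\}
\]
is open and connected, and $b,\sigma$ are analytic on a neighbourhood of $\Omega_0=\Omega\cup(\{0\}\times(0,1))$. By \eqref{eq:jac}, the ratio $\alpha/c$ is analytic and positive on $\Omega_0$.

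Put $\tau(n)=\max_{|E|=n}\int_Ev\,ds=\inf_b\{nb+\int(v-b)^+ds\}$. On the lines $n=0$ and $n=1$ we set $f=c\,\tau(n)$.

\begin{lem}\label{lem:f}
On $\Omega$ the function $f$ is smooth, and
\begin{equation}\label{eq:hess}
f_{cc}=\log\alpha,\qquad f_{nn}=\log\sigma .
\end{equation}
The function $g$ is continuous on $\Omega_0$ and equals $\tau(n)$ for $c\ge c_*$. Moreover
\begin{equation}\label{eq:gbounds}
0\le g-\tau\le\min\{\mathsf e(n),1/(4c)\}.
\end{equation}
Replacing $v$ by $\tilde v$ changes $g$ by at most $\|v-\tilde v\|_1$.
\end{lem}

\begin{proof}
The expression in braces in \eqref{eq:g} is $c\log\alpha+\Psi$, where
\[
\Psi(b,\sigma)=nb+\int_0^1\big[y+\log(\cosh y+D)\big]\,ds,\qquad\Psi_b=n-\frac{1+V}2,\qquad\Psi_\sigma=\frac{U-1}{2\alpha}.
\]
The integrand is $1$-Lipschitz in $v$, which gives the last assertion. Also $\Psi(b,0)=nb+\int(v-b)^+$, and $0\le\Psi(b,\sigma)-\Psi(b,0)\le\sqrt\sigma$.

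For $\sigma>0$ the minimum over $b$ is attained where $V=2n-1$. The $\sigma$-derivative of $c\log\alpha+\min_b\Psi$ is then $(c(\sigma)-c)/\alpha$. So the supremum is attained at $\rho$ if $c<c_*$. If $c\ge c_*$ it is attained at $\sigma=0$, with value $\tau(n)$.

It follows that $g=c\log\alpha+\Psi(b,\sigma)$ is continuous on $\Omega_0$. By stationarity, $g_c=\log\alpha$ and $g_n=b$ on $\Omega$. Using \eqref{eq:jac},
\[
f_{nn}=\int_0^cb_n\,dc'=\int_0^c\partial_{c'}\log\sigma\,dc'=\log\sigma .
\]
Taking $\sigma=0$ gives $g\ge\tau$, and we also have $g\le\tau+\sup_\sigma(\sqrt\sigma-c\sigma)=\tau+1/(4c)$. Finally, let $r_0=r(0,n)$ and $p(s)=z(s)/(z(s)+r_0)$, so that $\int p=n$. Then
\begin{equation}\label{eq:g0}
g(c,n)\le g(0,n)=n\log r_0+\int_0^1\log\Big(1+\frac z{r_0}\Big)ds=\int_0^1\big(pv+\mathsf e(p)\big)ds\le\tau(n)+\mathsf e(n).\qedhere
\end{equation}
\end{proof}

\subsection{Condensation identities}

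Let $\Lambda_{11}\le C<\infty$, and set $\Lambda_{ij}=C$ for $i\le0$. The partitions $\lambda^{(l)}_j=\Lambda_{j+M-l,\,j}$, $1\le j\le l$, form a Gelfand--Tsetlin pattern with top row $(C^N,0^M)$. The points $\lambda_j^{(l)}+l-j$ are the particles on level $l$, together with the deterministic points $C+M,\dots,C+l-1$ when $l>M$.

Their complement in $\{0,\dots,C+l-1\}$ consists of $C$ holes $\xi_1(l)<\dots<\xi_C(l)$. The holes form non-intersecting paths with steps $0$ and $+1$, and the $i$-th path goes from $i-1$ to $M+i-1$. Give a flat step at time $l$ the weight $z_l$. A family of paths then has weight $\prod_lz_l^{|\lambda^{(l)}|-|\lambda^{(l-1)}|}=W(\Lambda)\prod_{l>M}z_l^C$, and so
\begin{equation}\label{eq:TZ}
T_{C,N}:=s_{(C^N)}(z_1,\dots,z_L)=Z_C\prod_{l>M}z_l^C .
\end{equation}
The paths and $T_{C,N}>0$ make sense for all $C\ge0$ and $0\le N\le L$. Let $\Delta_C,\Delta_N$ denote centred second differences. Define, wherever the right-hand sides make sense,
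\[
\log\alpha_{C,N}=\Delta_C\log T_{C,N},\qquad\log\sigma_{C,N}=\Delta_N\log T_{C,N}.
\]

\begin{lem}\label{lem:DJ}
Let $C\ge1$ and $0<N<L$. Then
\begin{equation}\label{eq:Q}
\alpha_{C,N}+\sigma_{C,N}=1 .
\end{equation}
Fix a level $l$ and $\zeta>0$, and put $\Phi_{C,N}=\E\sum_{j=1}^l\zeta^{\lambda_j^{(l)}+l-j}$. Then
\begin{equation}\label{eq:lin}
(1+\zeta)\Phi_{C,N}=\alpha_{C,N}\big(\Phi_{C+1,N}+\zeta\Phi_{C-1,N}\big)+\sigma_{C,N}\big(\Phi_{C,N-1}+\zeta\Phi_{C,N+1}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathsf G(i,j)$ be the total weight of single paths from $(0,i)$ to $(L,j)$, with an extra factor $1+\eps\zeta^x$ when the path passes through $(l,x)$. Let $\mathsf D_j(C,N)$ be the minor of $\mathsf G$ on $C$ consecutive rows starting at $j$ and $C$ consecutive columns starting at $j+L-N$. The Lindstr\"om--Gessel--Viennot lemma and translation invariance give
\[
\mathsf D_j(C,N)=T_{C,N}\big(1+\eps\zeta^j\,\Xi_{C,N}+O(\eps^2)\big),\qquad\Xi_{C,N}=\E\sum_{i=1}^C\zeta^{\xi_i(l)}.
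\]
The Desnanot--Jacobi identity for $\mathsf D_0(C+1,N)$ is
\[
\mathsf D_0(C,N)\,\mathsf D_1(C,N)=\mathsf D_0(C+1,N)\,\mathsf D_1(C-1,N)+\mathsf D_0(C,N-1)\,\mathsf D_1(C,N+1).
\]
The term of order zero in $\eps$ is \eqref{eq:Q}. The term of order one is \eqref{eq:lin} for $\Xi$. By \eqref{eq:Q}, the sum $\Phi_{C,N}+\Xi_{C,N}=\sum_{x=0}^{C+l-1}\zeta^x$ satisfies \eqref{eq:lin} as well.
\end{proof}

The next lemma will let us differentiate the free energy twice.

\begin{lem}\label{lem:mono}
For $0<N<L$, the sequence $\alpha_{C,N}$, $C\ge1$, is non-decreasing.
\end{lem}

\begin{proof}
Put
\begin{align*}
d_{C,N}&=\log\sigma_{C+1,N}-\log\sigma_{C,N}&&(C\ge0,\ 0<N<L),\\
e_{C,N}&=\log\alpha_{C,N}-\log\alpha_{C+1,N}&&(C\ge1,\ 0\le N\le L).
\end{align*}
Since $T_{C,0}=1$ and $T_{C,L}=(z_1\cdots z_L)^C$, we have $e_{C,0}=e_{C,L}=0$.

Let $C\ge1$ and $0<N<L$. Differences commute, so $\Delta_Cd+\Delta_Ne=0$. By \eqref{eq:Q}, $d$ and $e$ have the same sign. Where both are positive, $\Delta_Cd^+\ge\Delta_Cd$ and $\Delta_Ne^+\ge\Delta_Ne$. Elsewhere both positive parts vanish, so their second differences are non-negative. In either case $\Delta_Cd^++\Delta_Ne^+\ge0$. Summing over $N$, the sequence $S_C=\sum_Nd^+_{C,N}$ satisfies
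\[
\Delta_CS_C\ge e^+_{C,1}+e^+_{C,L-1}\ge0 .
\]
Moreover $S_0=0$, because $\sigma_{0,N}=1>\sigma_{1,N}$.

By \eqref{eq:Q}, $\log T_{C,N}$ is concave in $C$. Its increments therefore converge to $\lim_CC^{-1}\log T_{C,N}$, which is the sum of the $N$ largest $\log z_l$. This sum is concave in $N$, so $\lim_Cd_{C,N}\le0$ and $S_C\to0$. A non-negative convex sequence that starts at $0$ and tends to $0$ vanishes identically. Thus $d\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

On the grid $(c,n)=(C/L,N/L)$, put $u_L(c,n)=L^{-2}\log T_{C,N}$.

\emph{Step 1: an a priori bound.} The degree of $T_{C,N}$ in each variable is at most $C$. Its largest monomial is the $C$-th power of the product of the $N$ largest $z_l$. Let $\tau_L$ be the function $\tau$ built from $v_L$. By \eqref{eq:count},
\[
0\le u_L-c\,\tau_L(n)\le\varpi(c,n):=\min\{c\,\mathsf e(n),\,1+\log(1+c)\}.
\]
Integrating \eqref{eq:gbounds} gives $0\le f-c\,\tau(n)\le\varpi$. Hence
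\begin{equation}\label{eq:apriori}
|u_L-f|\le\varpi+c\,\|v_L-v\|_1 .
\end{equation}

\emph{Step 2: Lipschitz profiles.} Suppose that $v$ is Lipschitz, so that $\Omega=(0,\infty)\times(0,1)$. Fix $\eps>0$ and put $\chi=1+c+n(1-n)$. By \eqref{eq:apriori}, for large $L$ the inequality $|u_L-f|>\eps\chi$ implies $\varpi>\eps(1+c/2)$. It can therefore hold only in a compact set $K_\eps\subset\Omega$ that does not depend on $L$.

Suppose that $u_L-f-\eps\chi$ is positive somewhere. It then attains its maximum at a grid point of $K_\eps$. At that point,
\[
\log\alpha_{C,N}\le f_{cc}+o(1),\qquad\log\sigma_{C,N}\le f_{nn}-2\eps+o(1),
\]
with errors uniform on $K_\eps$. By \eqref{eq:Q} and \eqref{eq:hess}, this gives $1\le\alpha+e^{-2\eps}\sigma+o(1)$. That is impossible for large $L$, since $\sigma$ is bounded below on $K_\eps$. Likewise, a negative minimum of $u_L-f+\eps\chi$ would give $1\ge\alpha+e^{2\eps}\sigma+o(1)$. So $|u_L-f|\le\eps\chi$ for large $L$.

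\emph{Step 3: general profiles.} By the degree bound, replacing $v_L$ by $\tilde v_L$ changes $u_L$ by at most $c\|v_L-\tilde v_L\|_1$. By Lemma \ref{lem:f}, $f$ obeys the same estimate. Lipschitz functions are dense in $L^1$, so $u_L-f\to0$ locally uniformly for every $v$. The formula for $\cF(c)$ follows from \eqref{eq:TZ}.

\emph{Step 4: second differences.} Let $(C/L,N/L)\to(c,n)\in\Omega$, and put $j=\lfloor\delta L\rfloor$. The quantity $\log T_{C+2j,N}-2\log T_{C+j,N}+\log T_{C,N}$ is a combination of the $\log\alpha_{C',N}$, $C<C'<C+2j$, with positive coefficients of sum $j^2$. Lemma \ref{lem:mono} therefore gives
\[
\limsup\log\alpha_{C,N}\le\delta^{-2}\big[f(c+2\delta,n)-2f(c+\delta,n)+f(c,n)\big].
\]
The window $[C-2j,C]$ gives the corresponding lower bound. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:coef}
\alpha_{C,N}\to\alpha(c,n),\qquad\sigma_{C,N}\to\sigma(c,n)\qquad\text{locally uniformly on }\Omega .
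\end{equation}
Since $\alpha_{C,N}=Z_{C+1}Z_{C-1}/Z_C^2$, part (i) is proved.

\emph{Step 5: the peak.} Under Assumption \ref{A2} we have $\tau(n)=\int_m^1v$. So $\cF'(c)=g-\tau$, which by Lemma \ref{lem:f} equals $-\int_c^{c_*}\log\alpha\,dc'$ for $c<c_*$ and vanishes for $c\geq c_*$. By Theorem \ref{thm:LDP}, the limit in \eqref{eq:peak} is $\cF(c)-\cF(\infty)=-\int_c^\infty\cF'$. Fubini's theorem gives the stated formula.

Finally, $I_\infty(h_c)=\cF(\infty)-\cF(c)$ tends to $0$ as $c\uparrow c_*$ and vanishes for $c\ge c_*$. The assertions about $h_\infty$ follow from compactness, lower semicontinuity and uniqueness of the zero of $I_\infty$. \qed

\section{The limit shape and the arctic curve}\label{sec:shape}

Fix $t\in(0,1)$ and a real $k\ne0$. Let $\Phi(c,n)$ and $\Phi^*(c,n)$ be the left and right sides of \eqref{eq:laplace}, and put
\[
\psi=e^{-k(c-n)/2}\Phi,\qquad\psi^*=e^{-k(c-n)/2}\Phi^* .
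\]
We show that $\psi$ and $\psi^*$ both solve
\begin{equation}\label{eq:pde}
\alpha\,\psi_{cc}+\sigma\,\psi_{nn}=\frac{k^2}4\,\psi\qquad\text{in }\Omega,
\end{equation}
that they agree to first order at $c=0$, and that this forces them to be equal.

\subsection{The equation for the Laplace transform}

\begin{proposition}\label{prop:true}
The function $\psi$ is a $C^2$ solution of \eqref{eq:pde}.
\end{proposition}

\begin{proof}
Take $l=\lfloor tL\rfloor$ and $\zeta=e^{k/L}$ in Lemma \ref{lem:DJ}. By Theorem \ref{thm:LDP}, $H_L\to h_c$ in probability along any sequence with $(C/L,N/L)\to(c,n)\in\Omega$. Hence $\Phi_{C,N}/L\to\Phi(c,n)$ along every such sequence. It follows that $\Phi$ is continuous, and that $\psi_L=\zeta^{-(C-N)/2}\Phi_{C,N}/L$ converges to $\psi$ locally uniformly. Equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:lin2}
\alpha_{C,N}\Delta_C\psi_L+\sigma_{C,N}\Delta_N\psi_L=2\Big(\cosh\frac k{2L}-1\Big)\psi_L .
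\end{equation}

Let $B\subset\Omega$ be a closed disc. Let $\tilde\psi$ be the classical solution of \eqref{eq:pde} in $B$ with continuous boundary values $\psi$ \cite[Theorem 6.13]{GT}. Suppose that $\delta=\max_B(\psi-\tilde\psi)>0$. For large $L$, the maximum of $\psi_L-\tilde\psi$ over the grid points of $B$ is $\delta+o(1)$, and it is attained in a fixed compact subset of the interior. At such a point, \eqref{eq:lin2} and \eqref{eq:coef} give
\[
\frac{k^2}4\psi_L\le\alpha\tilde\psi_{cc}+\sigma\tilde\psi_{nn}+o(1)=\frac{k^2}4\tilde\psi+o(1),
\]
a contradiction. A negative minimum is excluded in the same way, so $\psi=\tilde\psi$ on $B$.
\end{proof}

\begin{proposition}\label{prop:thin}
Let $r_0=r(0,n)$ and $x_0=\int_0^t\frac{r_0}{r_0+z(s)}ds$. As $c\to0$, locally uniformly in $n\in(0,1)$,
\begin{equation}\label{eq:cauchy}
\Phi(c,n)=\frac{e^{kt}-1}k+c\,\big(e^{kt}-e^{kx_0}\big)+o(c).
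\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbb Q$ be the law of $C$ paths started from $0,\dots,C-1$ in which all steps are independent, and step $j$ is flat with probability $z_j/(z_j+r_0)$. Each path of our model has exactly $N$ flat steps. So on the support of $\P_C$ the density $d\P_C/d\mathbb Q$ is the constant
\[
T_{C,N}^{-1}\Big(r_0^N\prod_{j=1}^L(1+z_j/r_0)\Big)^C=\exp\big(L^2[c\,g(0,n)-f(c,n)+o(1)]\big),
\]
by \eqref{eq:g0} and Theorem \ref{thm:free}.

Let $\nu_i=\xi_i(l)-\E_{\mathbb Q}\xi_i(l)$. Under $\mathbb Q$ these variables are independent, and Hoeffding's inequality gives $\E_{\mathbb Q}e^{\nu_i^2/L}\le3$. By Jensen's inequality,
\[
\E\sum_{i=1}^C\frac{\nu_i^2}L\le\log\E\exp\Big(\sum_{i=1}^C\frac{\nu_i^2}L\Big)\le C\log3+L^2[c\,g(0,n)-f(c,n)+o(1)].
\]
The mean of $\frac1C\sum_i(\nu_i/L)^2$ is therefore at most $g(0,n)-f(c,n)/c+o(1)$. This bound tends to $0$ with $c$, locally uniformly in $n$, by continuity of $g$.

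Also $|\E_{\mathbb Q}\xi_i(l)/L-x_0|\le c+o(1)$. Hence $\lim_L\Xi_{C,N}/L=c\,e^{kx_0}+o(c)$. Since $\Phi=\int_0^{t+c}e^{kx}dx-\lim_L\Xi_{C,N}/L$, we obtain \eqref{eq:cauchy}.
\end{proof}

\subsection{The explicit solution}

\begin{proposition}\label{prop:cand}
The function $\psi^*$ solves \eqref{eq:pde}, and $\Phi^*$ has the expansion \eqref{eq:cauchy}.
\end{proposition}

\begin{proof}
We first rewrite $X_t$ in the variable $w$. Put $p=\Re\rho$ and
\[
R(w)=\sqrt{w^2-2pw+r^2}=\sqrt{(w-r)^2+4\sigma rw},
\]
taken positive on the real axis. Near the positive $\omega$-axis, $w(\omega)$ is conformal with inverse $\omega=w-p+R(w)$, and $R(w)=\frac12(\omega+(\Im\rho)^2/\omega)$. For real $z$ we have $\omega_+\omega_-=-(\Im\rho)^2$, where $\omega_\pm=\omega_\pm(z)$. This gives
\begin{equation}\label{eq:factor}
w-z=\frac{(\omega-\omega_+)(\omega-\omega_-)}{2\omega},\qquad\frac{R(w)\pm R(z)}{w-z}=\frac{\omega+\omega_\pm}{\omega-\omega_\pm}.
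\end{equation}
Together with the first equation in \eqref{eq:rho}, these identities yield
\begin{equation}\label{eq:Xw}
X_t=\frac{c-n}2+Q(w)+Y(w),
\end{equation}
where, with $z=z(s)$,
\[
Q(w)=\int_0^t\frac{w}{w-z}\,ds,\qquad Y(w)=\frac12\int_0^1\frac z{w-z}\Big(\frac{R(w)}{R(z)}-1\Big)ds .
\]
Thus $\psi^*=\frac1{2\pi ik}\oint e^{k(Q+Y)}\frac{dw}w$, over a thin loop around the essential range of $z$. The loop can be kept fixed near any point of $\Omega_0$. Hence $\psi^*$ is smooth up to $c=0$.

Let $d$ denote the differential in $(p,r)$ at fixed $w$ and $z$. Then
\[
\frac z{w-z}\,d\frac{R(w)}{R(z)}=\frac{z\big[(zw-r^2)\,dp-(z+w-2p)\,r\,dr\big]}{R(w)R(z)^3}=\frac1{R(w)}\Big[w\,d\frac z{R(z)}-r\,d\frac r{R(z)}\Big].
\]
Integrate in $s$ and use \eqref{eq:rho}. This gives $2R(w)\,dY=w\,d(n+c)-r\,d(m+c)$. Let $y$ and $D$ now be evaluated with $\log w$ in place of $v(s)$. Then
\[
Y_c=\frac{w-r}{2R(w)}=\frac{\sinh y}{2D},\qquad Y_n=\frac{w+r}{2R(w)}=\frac{\cosh y}{2D}.
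\]
Consequently $\alpha Y_c^2+\sigma Y_n^2=\frac14$. Differentiating once more and using \eqref{eq:jac},
\[
\alpha Y_{cc}+\sigma Y_{nn}=\frac{\alpha\sinh y\,(\sigma b_n-\sigma_c)-\sigma\cosh y\,(\alpha b_c+\sigma_n)}{4D^3}=0 .
\]
So $e^{kY}$ solves \eqref{eq:pde} for each $w$. Since $Q$ does not depend on $(c,n)$, so does $\psi^*$.

At $c=0$ we have $R(w)=w+r_0$ and $Y=n/2$. Hence $X_t=Q$ and $\partial_cX_t=w/(w+r_0)$. Note that $Q(0)=0$, $Q(\infty)=t$ and $Q(-r_0)=x_0$. Taking residues outside the loop,
\[
\Phi^*(0,n)=\frac1{2\pi ik}\oint e^{kQ}\frac{dw}w=\frac{e^{kt}-1}k,\qquad\Phi^*_c(0,n)=\frac1{2\pi i}\oint e^{kQ}\frac{dw}{w+r_0}=e^{kt}-e^{kx_0}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}(i)}

Put $G=(\psi-\psi^*)/c$. By Propositions \ref{prop:true}--\ref{prop:cand}, $G$ extends continuously to $\Omega_0$ with $G(0,n)=0$. On $\Omega$ it satisfies
\begin{equation}\label{eq:G}
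\frac\alpha c\,\big(c\,G_{cc}+2G_c\big)+\sigma\,G_{nn}=\frac{k^2}4\,G .
\end{equation}
Substitute $c=|\mathbf x|^2/4$ with $\mathbf x\in\R^4$. Then $c\,G_{cc}+2G_c=\Delta_{\mathbf x}G$. So \eqref{eq:G} is an elliptic equation with real analytic coefficients on the connected open set
\[
\{(\mathbf x,n):(|\mathbf x|^2/4,n)\in\Omega_0\}\subset\R^5,
\]
and $G$ solves it away from the line $\mathbf x=0$.

In fact $G$ is a distributional solution across that line. Indeed $G$ is locally bounded, so cutting off a test function at distance $\delta$ from the line produces an error $O(\delta^{-2}\delta^4)$. Distributional solutions of elliptic equations with analytic coefficients are analytic \cite[Theorem 8.6.1]{Hor}. By rotation invariance, $G=\sum_{j\ge0}G_j(n)c^j$ near the line, and $G_0=0$.

Suppose that $j\ge1$ is the least index with $G_j\not\equiv0$. The coefficient of $c^{j-1}$ in \eqref{eq:G} gives $j(j+1)\,\alpha_c(0,n)\,G_j(n)=0$. This is a contradiction, since $\alpha_c(0,n)>0$. So $G$ vanishes near the line, and by analyticity it vanishes everywhere. Thus $\Phi=\Phi^*$ on $\Omega$. \qed

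\subsection{Proof of Theorem \ref{thm:shape}(ii)}

Let $\Sigma\subset\R\setminus\{0\}$ be the essential range of $\omega_t(\cdot)$, a finite union of points and compact intervals. The function $X=X_t$ is analytic on the sphere outside $\Sigma$, with $X(0)=t-n$ and $X(\infty)=t+c$. We have
\[
\Im X(\omega)=\mathsf B(\omega)\Im\omega,\qquad\mathsf B(\omega)=-\int_0^1\frac{z(s)}{|z(s)-\rho|}\,\frac{\omega_t(s)}{|\omega-\omega_t(s)|^2}\,ds .
\]
On $\R\setminus\Sigma$ we have $\mathsf B=X'$. Since $v$ is piecewise Lipschitz, Fatou's lemma shows that $\mathsf B\to-\infty$ at the positive points of $\Sigma$ and $\mathsf B\to+\infty$ at the negative ones. Differentiating under the integral gives $\partial_\vartheta\mathsf B(ue^{i\vartheta})>0$ for $0<\vartheta<\pi$.

It follows that $\gamma_t$ is continuous and avoids $\Sigma$, that $X$ is real on $\gamma_t$, and that $\gamma_t$ contains every point of $\mathbb H$ at which $X$ is real. The curve can enter or leave $\R\setminus\{0\}$ only at a zero of $X'$, and there are finitely many real zeros. So it consists of finitely many analytic arcs.

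We check that $X$ increases along $\gamma_t$. Where $\vartheta(u)=0$ we have $X'(u)\ge0$, and where $\vartheta(u)=\pi$ we have $X'(-u)\le0$. On the remaining arcs, $\Re(\omega X')=\partial_\vartheta\Im X>0$. The derivative
\[
\frac d{du}X(\gamma_t(u))=\omega X'(\omega)\Big(\frac1u+i\vartheta'(u)\Big)
\]
is real, and both factors have positive real part, so it is positive. Thus $X\circ\gamma_t$ is an increasing bijection onto $(t-n,t+c)$.

The map $w$ sends $\mathbb H$ into $\mathbb H$, so $\log w$ is analytic there with $\arg w\in(0,\pi)$. Take $\Gamma$ symmetric about $\R$, crossing it at $\omega_1<\omega_2$, where $\omega_1>\omega_+(0)$. Integration by parts gives
\[
\Phi^*=\frac1\pi\Im\int_{\omega_1}^{\omega_2}\log w\;e^{kX}\,dX,
\]
along a path in $\mathbb H$. Deform the path so that it runs along $\R$ from $\omega_1$ to $0$, along $\gamma_t$ from $0$ to $\infty$, and along $\R$ from $+\infty$ back to $\omega_2$. This is allowed because the new path avoids $\Sigma$, the singularities of $\log w$ are logarithmic, and $X'=O(\omega^{-2})$ at infinity.

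On the new path $e^{kX}dX$ is real. On the first and last pieces, $\arg w=\pi$ on $(0,\omega_+(0))$ and $\arg w=0$ elsewhere. Moreover $X(\omega_+(0))=0$, by \eqref{eq:Xw} at $w=0$ and the second equation in \eqref{eq:rho}. Hence
\[
\Phi^*=\int_0^{t-n}e^{kx}\,dx+\frac1\pi\int_{t-n}^{t+c}e^{kx}\arg w\big(\gamma_t(u(x))\big)\,dx ,
\]
where $u(x)$ is the inverse of $X\circ\gamma_t$ and the first integral is oriented. By part (i), this equals the left side of \eqref{eq:laplace} for all $k\neq0$. Uniqueness of the Laplace transform gives \eqref{eq:density} on $(t-n)^+<x<c+\min(t,m)$.

The remaining assertions follow from the description of $\gamma_t$, since $\arg w(\omega)\in(0,\pi)$ exactly when $\omega\in\mathbb H$. \qed

\begin{proof}[Proof of Corollary \ref{cor:MB}]
Assumption \ref{A1} is immediate. Assumption \ref{A2} follows by dominated convergence, with the integrable majorant $-\log(1-e^{-\beta(\eta s+\theta s')/2})$ on $(0,1)^2$. If $a_0=1$, then $v$ is Lipschitz, so $c_*=\infty$.

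On an interval where $v$ has constant slope $\lambda$, we have
\[
\frac{z\,ds}{|z-\rho|}=\frac{dz}{\lambda R(z)}=\pm\frac{d\omega_\pm}{\lambda\,\omega_\pm}.
\]
The first identity in \eqref{eq:factor} also gives $z=(\omega_+-\omega_+(0))(\omega_+-\omega_-(0))/(2\omega_+)$, and $\omega_+(0)-\omega_-(0)=2r$. The integrands in \eqref{eq:rho} and \eqref{eq:X} therefore have the primitives
\[
\frac1\lambda\log\omega_+,\qquad\frac1\lambda\log\frac{\omega_+-\omega_+(0)}{\omega_+-\omega_-(0)},\qquad\mp\frac1\lambda\log\Big(1-\frac\omega{\omega_\pm}\Big).
\]
Summing over the intervals cut out by $t$ and $m$ gives the stated formulas.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BD} A. Barhoumi and M. Duits, \emph{The $q^{\mathrm{Volume}}$ lozenge tiling model via non-Hermitian orthogonal polynomials}, arXiv:2504.17042.
\bibitem{BS} G. Barles and P. E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991).
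\bibitem{BGH} S. Belinschi, A. Guionnet and J. Huang, \emph{Large deviation principles via spherical integrals}, arXiv:2004.07117.
\bibitem{BO} D. Betea and A. Occelli, \emph{Discrete and continuous Muttalib--Borodin processes I: the hard edge}, arXiv:2010.15529.
\bibitem{Bia} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997).
\bibitem{BGR} A. Borodin, V. Gorin and E. M. Rains, \emph{$q$-distributions on boxed plane partitions}, Selecta Math. 16 (2010).
\bibitem{BCMS} S.-S. Byun, C. Charlier, P. Moreillon and N. Simm, \emph{Precise large deviations in geometric last passage percolation}, arXiv:2510.17470.
\bibitem{BJS} S.-S. Byun, Y.-G. Jung and N. Simm, \emph{Inhomogeneous geometric last passage percolation and the $q$-deformed Jacobi unitary ensemble}, arXiv:2610.38646.
\bibitem{CDKL} C. Charlier, M. Duits, A. B. J. Kuijlaars and J. Lenells, \emph{A periodic hexagon tiling model and non-Hermitian orthogonal polynomials}, Comm. Math. Phys. 378 (2020).
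\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. 14 (2001).
\bibitem{CLP} H. Cohn, M. Larsen and J. Propp, \emph{The shape of a typical boxed plane partition}, New York J. Math. 4 (1998).
\bibitem{DS} D. De Silva and O. Savin, \emph{Minimizers of convex functionals arising in random surfaces}, Duke Math. J. 151 (2010).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DFS} P. Di Francesco and R. Soto-Garrido, \emph{Arctic curves of the octahedron equation}, J. Phys. A 47 (2014).
\bibitem{EJ} E. Emrah and C. Janjigian, \emph{Large deviations for some corner growth models with inhomogeneity}, arXiv:1509.02234.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{Gor} V. Gorin, \emph{Lectures on Random Lozenge Tilings}, Cambridge University Press, 2021.
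\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{HK} M. J. van Horssen and A. B. J. Kuijlaars, \emph{Asymptotic analysis of a $3\times3$-doubly periodic random lozenge tiling model of a hexagon}, arXiv:2611.24278.
\bibitem{HMO} J. Husson, G. Mazzuca and A. Occelli, \emph{Discrete and continuous Muttalib--Borodin process: large deviations and limit shape analysis}, arXiv:2505.23164.
\bibitem{Joh} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. 209 (2000).
\bibitem{KO} R. Kenyon and A. Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. 199 (2007).
\bibitem{Kir} A. N. Kirillov, \emph{Completeness of states of the generalized Heisenberg magnet}, Zap. Nauchn. Sem. LOMI 134 (1984).
\bibitem{KZ} V. Korepin and P. Zinn-Justin, \emph{Thermodynamic limit of the six-vertex model with domain wall boundary conditions}, J. Phys. A 33 (2000).
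\bibitem{OR} A. Okounkov and N. Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. 16 (2003).
\bibitem{Sta} R. P. Stanley, \emph{Enumerative Combinatorics, Vol.~2}, Cambridge University Press, 1999.
\bibitem{Zab} A. Zabrodin, \emph{Dispersionless limit of Hirota equations in some problems of complex analysis}, arXiv:math/0104169.
\end{thebibliography}

\end{document}
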